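# Taub-NUT and Ooguri-Vafa type metrics on Calabi-Yau 3-folds by the maximum principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a single short construction of Yang Li's Taub-NUT type metrics on $\mathbb C^3$ and of his Ooguri-Vafa type metrics on the positive and negative vertices. The metrics come from a Dirichlet problem, and are located by two barriers in moment map coordinates.

## 1. Introduction and background

The SYZ conjecture predicts that a Calabi-Yau 3-fold near the large complex structure limit is fibred by special Lagrangian tori. The fibres should degenerate over a trivalent graph with positive and negative vertices. For K3 surfaces, Gross and Wilson [GW] modelled the singular fibres on the Ooguri-Vafa metric, a periodic form of Taub-NUT. Zharkov [Z] proposed to find the 3-dimensional models through the generalised Gibbons-Hawking ansatz [PP]. Li [Li1] constructed them, together with a complete metric on $\mathbb C^3$ which describes the centre of the positive vertex.

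Li starts from a solution of the linearised equation and identifies its complex structure through transcendental integrals. He then builds a parametrix in weighted Hölder spaces for each of the three geometries. He concludes with Tian-Yau-Hein theory [H] on $\mathbb C^3$, and with a gluing construction at the positive vertex. Ma's extension to higher dimensions [Ma] follows the same route, and the related neck regions of Sun and Zhang [SZ] also use weighted analysis.

We reprove all three main results [Li1, Theorems 1.2–1.4] by one argument, in which the only linear operator we invert is a flat Laplacian.

**Notation.** The three cases are as follows.

| | $n$ | $Y$ | $f(\eta)$ |
|---|---|---|---|
| $\mathbb C^3$ | 2 | $\mathbb C$ | $\eta$ |
| positive vertex | 2 | $\mathbb C/L\mathbb Z$ | $1-e^{2\pi i\eta/L}$ |
| negative vertex | 1 | $(\mathbb C/L\mathbb Z)^2$ | $1-e^{2\pi i\eta_1/L}-e^{2\pi i\eta_2/L}$ |

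Set
$$X=\{z_0\cdots z_n=f(\eta)\}\subset\mathbb C^{n+1}\times Y,\qquad \Omega=\bigwedge_{j=1}^n(-i\,d\log z_j)\wedge\bigwedge_k d\eta_k .$$
The first case is $(\mathbb C^3,-dz_0\wedge dz_1\wedge dz_2)$, and the other two are the holomorphic structures predicted by Zharkov. *Calabi-Yau* means $\omega^3=\frac34i\,\Omega\wedge\overline\Omega$.

The $j$-th circle of $T^n$ rotates $z_j$ and $z_0$ in opposite directions. An invariant Kähler metric with moment map $\mu$ gives a map $\Pi=(\mu,\eta)$ to $\mathcal B=\mathbb R^n\times Y$. Where the action is free,
$$g=V(d\mu,d\mu)+W(d\eta,d\bar\eta)+V^{-1}(\vartheta,\vartheta)$$
for a connection $\vartheta$. We write $H=(V,W)$. Put
$$m=m_0=\max(0,-\mu_1,\dots,-\mu_n),\qquad m_j=\mu_j+m,$$
and let $\mathfrak D$ be the set where $f=0$ and at least two $m_i$ vanish. For $n=2$ this is the trivalent graph
$$\{\mu_1=0\le\mu_2\}\cup\{\mu_2=0\le\mu_1\}\cup\{\mu_1=\mu_2\le0\}\subset\{\eta=0\}.$$
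For $n=1$ it is the pair of pants $\{\mu=f=0\}$.

Fix a positive definite $2\times2$ matrix $a$ with $\det a=1$, real if $n=2$ and Hermitian if $n=1$. The constant solution $H_0=(V_0,W_0)$ is $(a,1)$ or $(1,a)$ respectively. It defines a flat metric on $\mathcal B$, to which all distances and Laplacians on the base refer. Constants are uniform for $a$ in compact sets.

Let $\ell$, $\ell_0$ and $r$ be the distances to $\mathfrak D$, to $\{f=0\}$ and to the vertex of $\mathfrak D$, with $r=\infty$ if $n=1$. In the periodic cases $\mathcal B$ is isometric to $\mathbb T\times\mathbb R^3$, where $\mathbb T$ is the torus of real translations in $\eta$. Let $y$ be the class of $\eta$ in $Y/\mathbb T$ and let $\mathcal B_s=\{|\mu|^2+|y|^2<s^2\}$. Given $\nu\ge1$, put
$$R=Le^\nu,\qquad\lambda=\nu/L,\qquad\beta=1/r+\lambda.$$
For $\mathbb C^3$ we take $\mathbb T$ trivial, $L=R=\infty$ and $\lambda=\nu\lambda=0$.

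At a smooth point $q\in\mathfrak D$ there is a **Taub-NUT model** $g_q$, with coefficients $H_0+h_q$. On the first edge of the graph,
$$h_q=\frac{(d\mu_1^2,\ a_{22})}{2\sqrt{\mu_1^2+a_{22}|\eta|^2}},$$
and the other edges are obtained by permuting the $z_i$. For $n=1$,
$$h_q=\frac{(1,\ |d\xi_1|^2)}{2\sqrt{\mu^2+|\xi_1|^2}},$$
where $\xi_1$ is a unit affine coordinate vanishing on $T_q\mathfrak D$. The model is locally the product of the Taub-NUT metric on $\mathbb C^2$ [Le] with a flat plane.

We use three asymptotic properties, in which $\ell_*$ is a constant.

- **(F) Flat torus bundle away from $\mathfrak D$.** For $\ell\ge\ell_*$, we have $|\nabla^k(H-H_0)|\le C_k(\ell^{-1}+\lambda)\ell^{-k}$.
- **(T) Taub-NUT fibration along $\mathfrak D$.** If $\ell_*\le\ell\le c\min(r,L)$ and $q$ is the nearest point of $\mathfrak D$, then $|\nabla^k(H-H_0-h_q)|\le C_k\beta\ell^{-k}$. Moreover, if $q\in\mathfrak D$ and $\beta(q)\le c(s)$, then $\Pi^{-1}B(q,s)$ embeds equivariantly and holomorphically in the model, with $|\nabla^k(g-g_q)|\le C_{k,s}\beta(q)$.
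- **(S) Exponential decay.** Let $\kappa_a^2/L^2$ be the first eigenvalue of $\mathbb T$, fix $\kappa<\kappa_a$, and let $t$ be the distance to $\mathbb T\cdot\mathfrak D$. Over $\{t\ge L\}$ the preimages of $\mathbb T$-orbits form a $T^3$-fibration, and $|g-\bar g|\le C\lambda e^{-\kappa t/L}$ for a semiflat metric $\bar g$.

**Theorem 1.1. (Taub-NUT type metric on $\mathbb C^3$)** *For each $a$ there is a complete $T^2$-invariant Calabi-Yau metric $g_{\mathbb C^3}$ on $\mathbb C^3$ such that:*

- *$\Pi$ identifies $\mathbb C^3/T^2$ with $\mathbb R^2\times\mathbb C$, with discriminant locus $\mathfrak D$.*
- *The tangent cone at infinity is Euclidean $\mathbb R^4$.*
- *(F) and (T) hold. In particular the metric on the fibres tends to $a^{-1}$ as $\ell\to\infty$.*
- *For $\ell\ge\ell_*$, the first order correction $h$ of Section 3 satisfies $|\nabla^k(H-H_0-h)|\le C_kr^{-1}\ell^{-1-k}$.*

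**Theorem 1.2. (Positive vertex)** *Let $\nu^2/L$ be sufficiently small. For each $a$ there is an incomplete $T^2$-invariant Calabi-Yau metric on an open set $M^+\subset X$ such that:*

- *$\Pi$ identifies $M^+/T^2$ with $\mathcal B_R$, with discriminant locus $\mathfrak D$ and the topology of the positive vertex.*
- *(F), (T) and (S) hold.*
- *If $\lambda\le c(s)$, then $\Pi^{-1}B(0,s)$ embeds equivariantly and holomorphically in $\mathbb C^3$, with $|\nabla^k(g-g_{\mathbb C^3})|\le C_{k,s}\lambda$.*
- *$(\mu_1,\mu_2,\operatorname{Im}\eta)$ is a special Lagrangian $T^3$-fibration.*

**Theorem 1.3. (Negative vertex)** *Let $\nu^2/L$ be sufficiently small. For each $a$ there is an incomplete $S^1$-invariant Calabi-Yau metric on an open set $M^-\subset X$ such that:*

- *$\Pi$ identifies $M^-/S^1$ with $\mathcal B_R$, with discriminant locus $\mathfrak D$.*
- *(F), (T) and (S) hold.*

**Remark.** Multiply $\eta$ by $A^{-3/4}$, and multiply $\mu$ and $g$ by $A^{-1/n}$. This gives the solutions with $\det a=A$. For $L=A^{3/4}$ the period becomes 1, which is Li's normalisation. Then $\mathcal B_R$ is his exponentially large region, and $\nu^2\ll L$ is his range $\nu\ll A^{3/8}$. The smallness required may depend on $\kappa$.

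### Synopsis

The Gibbons-Hawking potential is a Legendre transform of the Kähler potential, so we can work on $X$ from the start. We correct the linearised solution until it is exact outside a tube of bounded radius around $\mathfrak D$. A barrier, built from the distance to $\{f=0\}$, absorbs the error inside the tube. The maximum principle then traps the solution of a Dirichlet problem near the approximate solution, and Savin's theorem turns this $C^0$ estimate into estimates on the metric.

The linearised solution is Li's. So is the idea of iterating with the flat Green operator, which he applies far from $\mathfrak D$ at the vertices. Barriers on an exhaustion are a classical approach to Monge-Ampère equations, as in [CL]. Savin's theorem was applied to Calabi-Yau metrics in [Sz] and [Li2]. The Fourier argument for (S) goes back to [GW, HSVZ, Li1], and the special Lagrangian fibration is of the kind in [G].

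## 2. Generalised Gibbons-Hawking ansatz

On $\{f\ne0\}$ put $x_j=\log|z_j|$ for $1\le j\le n$. Let $\omega=2i\partial\bar\partial\phi$, with $\phi(x,\eta)$ strictly convex in $x$. Define
$$\mu=\partial_x\phi,\qquad \Phi(\mu,\eta)=x\cdot\mu-\phi,\qquad \mathcal Hu=\big(u_{\mu_i\mu_j},\,-4u_{\eta_i\bar\eta_j}\big).$$
Then $H=\mathcal H\Phi$. Indeed $V^{-1}=\partial_x^2\phi$, and $W$ is the Schur complement of this block in the complex Hessian of $4\phi$.

So $\omega>0$ exactly when $W>0$, and the ratio of $\omega^3$ to $\frac34i\Omega\wedge\overline\Omega$ is $\det W/\det V$. The Calabi-Yau equation is
$$\mathcal N(H):=\det V-\det W=0.$$
The curvature of $\vartheta_j=d\arg z_j+i(\partial_\eta-\bar\partial_\eta)\Phi_{\mu_j}$ is linear in $\nabla H$. Hence estimates on $H$ control the metric, after a local choice of gauge.

For $h=(v,w)$ we have
$$\mathcal N(H_0+h)=\operatorname{tr}h+Q(h),\qquad \operatorname{tr}h:=\operatorname{tr}_{V_0}v-\operatorname{tr}_{W_0}w,$$
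where $Q=\det v$ if $n=2$ and $Q=-\det w$ if $n=1$. Note that $\operatorname{tr}\mathcal Hu=\Delta u$. We also write $Q$ for the associated bilinear form.

The constant solution has potential $\Phi_0=\frac12|\mu|^2-\frac14|\eta|^2$. In the periodic cases we require $\phi-\frac14|\eta|^2$ and $\Phi-\Phi_0$ to be periodic.

The behaviour along $\{f=0\}$ is governed by the identity
$$x\cdot\mu+m\log|f|=\langle z,\mu\rangle:=\sum_{i=0}^n m_i\log|z_i|.$$
Accordingly we write $\Phi=\Phi_0-m\log|f|+U$. Near a point of $\{f=0\}\setminus\mathfrak D$ the function $m$ is linear, and there $\mathcal H\Phi$ means $\mathcal H(\Phi_0+U)$.

**Example. (Flat metrics)** Take $\phi=\frac14|z|^2$ on $\{z_0\cdots z_n=\eta\}$. Here $m_i\le|z_i|^2/2$, so $\Phi+m\log|\eta|$ is locally bounded. For $n=1$ call the potential $\Phi_{\mathbb C^2}$. Then $g_q$ has potential $\Phi_0+\Phi_{\mathbb C^2}(\mu_1,\sqrt{a_{22}}\,\eta)$ or $\Phi_0+\Phi_{\mathbb C^2}(\mu,\xi_1)$.

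For $n=2$ call it $\Phi_{\rm flat}$. Then $V_{\rm flat}^{-1}=(|z_0|^2+\delta_{ij}|z_i|^2)$ and $W_{\rm flat}^{-1}=\sum_{i<j}|z_iz_j|^2\ge|z||\eta|$. Therefore
$$|V_{\rm flat}|\le C|z|/|\eta|,\qquad W_{\rm flat}\le|\eta|^{-4/3},\qquad|z|^2\le C(1+r).\tag{2.1}$$

A **gauge function** is a function $\Gamma=\Gamma_0(\eta)+\sum\mu_j\Gamma_j(\eta)$ with all $\Gamma_j$ pluriharmonic. Adding it to $\Phi$ changes $\phi$ by a pluriharmonic function, and multiplies the $z_i$ by holomorphic units in $\eta$. This change of coordinates preserves $\Omega$.

**Lemma 2.1. (Gauge fixing)** *Let $u$ be bounded on a Euclidean ball $B(q,4s)$ and $C^2$ off $\mathfrak D$. Suppose the Newtonian potential of $|\mathcal Hu|1_{B(q,4s)}$ is at most $\delta$. Then $|u-\Gamma|\le C\delta$ on $B(q,s)$ for some gauge function $\Gamma$.*

*Proof.* Scale so that $s=1$. Since $\mathfrak D$ has codimension 3, $\mathcal Hu$ is also the distributional derivative. Subtracting the Newtonian potential of $\Delta u$ changes $u$ by $O(\delta)$ and makes it harmonic. Now $\mathcal Hu$ is harmonic and $O(\delta)$ as a distribution, hence $O(\delta)$ in $C^2(B(q,3))$.

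Taylor's formula in $\mu$ gives $u=u_0(\eta)+\sum(\mu_j-\mu_j(q))u_j(\eta)+O(\delta)$, with $\partial\bar\partial u_j=O(\delta)$ in $C^1$. By the local $\partial\bar\partial$-lemma, each $u_j$ is within $O(\delta)$ of a pluriharmonic function. ∎

We quote two general theorems.

**Theorem A.** [GL, Theorem 1.1] *On a compact Hermitian 3-fold with smooth boundary, fix a smooth real $(1,1)$-form $\omega_0$ and a smooth volume form $dV$. Suppose a smooth function $\underline u$ satisfies $\omega_0+i\partial\bar\partial\underline u>0$ and $(\omega_0+i\partial\bar\partial\underline u)^3\ge dV$. Then some smooth $u$ with the same boundary values satisfies $\omega_0+i\partial\bar\partial u>0$ and $(\omega_0+i\partial\bar\partial u)^3=dV$.*

**Theorem B.** [Sa] *Let $\mathcal F(S,p)$ be nondecreasing in the symmetric matrix $S$, smooth and uniformly elliptic near $S=0$, and zero at $S=0$. If $\mathcal F(\nabla^2u,p)=0$ on the unit ball and $\sup|u|$ is small, then $\|u\|_{C^k(B_{1/2})}\le C_k\sup|u|$. The constants depend only on the bounds for $\mathcal F$ near $S=0$.*

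Savin's theorem gives a $C^{2,\alpha}$ bound, and the rest is Schauder theory. When we apply it, determinants are read as products of the positive parts of the eigenvalues, so that $\mathcal F$ is monotone.

## 3. First order approximate metric

This Section solves the linearised equation by a Green's representation.

In the periodic cases, translate to any point and divide $f$ by its largest monomial there. The resulting functions lie in a compact family, no member of which has a singular zero. Hence $\{f=0\}$ has bounded geometry at scale $L$, and
$$|\log|f||\le C\big(1+|y|/L+\log_+(L/\ell_0)\big).$$
The two largest monomials are comparable on $\{f=0\}$, so $\mathfrak D$ lies within $CL$ of $\mathbb T\times(\text{three rays})$.

Balls of radius $s$ have volume $\operatorname{Vol}(s)\approx s^3\min(s,L)^{3-n}$. Let $\mathrm{Av}_s$ be the average over $B(p,s)$, and put $\varpi(s)=s^{-3}+s^{-2}/L$. The description of $\mathfrak D$ gives
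$$\mathrm{Av}_s(\text{area measure of }\mathfrak D)\le C\varpi(s),\qquad \mathrm{Av}_s1_{\{\ell<s'\}}\le C\,\frac{\varpi(s)}{\varpi(s')}\quad(s'\le s).\tag{3.1}$$

Let $G$ be the Green operator of $-\Delta$. At distance $s$ its kernel is comparable to $s^2/\operatorname{Vol}(s)$, with $k$-th derivatives $O(s^{2-k}/\operatorname{Vol}(s))$. For $s\le cL$ it differs from the Euclidean kernel by a harmonic function of size $O(L^{n-4})$.

Write $\|\cdot\|_{p,s}$ for the scale invariant $C^{0,1/2}$ norm on the ball $B(p,s)$ in the universal cover. The kernel bounds and the interior Schauder estimate give
$$|GF|(p)\le C\int_0^\infty \mathrm{Av}_s|F|\;s\,ds,\qquad \|\nabla^2GF\|_{p,s'/2}\le C\|F\|_{p,s'}+C\int_{s'}^\infty \mathrm{Av}_s|F|\,\frac{ds}s.\tag{3.2}$$
If $p$ and the support of $F$ lie in $\mathcal B_{4R}$, the integrals can be stopped at $s=CR$. On $\mathbb R^4$, when $GF$ diverges, we subtract from the kernel its 1-jet at $p=0$ for sources outside the unit ball. This does not affect $\nabla^2GF$.

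Define
$$U_1=-G\big(1_{\mathcal B_{4R}}\,\Delta m\,\log|f|\big),\qquad\Phi_1=U_1-m\log|f|,\qquad h=\mathcal H\Phi_1.$$

**Lemma 3.1.** *The function $U_1$ is continuous. It is $O(\lambda R^2)$ on $\mathcal B_{4R}$ in the periodic cases, and $O(1+r^{3/2})$ for $\mathbb C^3$. On $\mathcal B_{2R}\setminus\mathfrak D$ the field $h$ is harmonic, $\operatorname{tr}h=0$, $h\ge-C\lambda$, and:*

1. *$|\nabla^kh|\le C_k(\ell^{-1}+\lambda)\ell^{-k}$.*
2. *$|\nabla^k(h-h_q)|\le C_k\beta\ell^{-k}$, if $\ell\le c\min(r,L)$ and $q$ is the nearest point of $\mathfrak D$.*
3. *$|\nabla^kQ(h)|\le C_k\beta(\ell^{-1}+\lambda)\ell^{-k}$.*

*Proof.* The measure $\Delta m$ has averages $O(1/s)$. The claims on $U_1$ follow from this, the kernel bounds and the logarithmic bound on $f$. We have $\Delta\Phi_1=-m\,\Delta\log|f|$, so $\operatorname{tr}h=0$. As distributions, $v=\partial_\mu^2\Phi_1$ and $w=-4\partial\bar\partial U_1$ satisfy
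$$\Delta(v,w)=-\mathfrak m,\qquad \mathfrak m=\big(\partial_\mu^2m\otimes\Delta\log|f|,\ \ \Delta m\otimes4\partial\bar\partial\log|f|\big).$$
This is a semipositive matrix valued measure on $\mathfrak D$, with bounded density. By (3.1) and (3.2),
$$0\le G(1_{\mathcal B_{4R}}\mathfrak m)\le C\int_\ell^{CR}s\,\varpi(s)\,ds\le C(\ell^{-1}+\lambda).$$

The difference $h-G(1_{\mathcal B_{4R}}\mathfrak m)$ is harmonic. Test it against a radial bump function of radius $R$, and move the two derivatives in $h$ onto the bump. This shows that the difference is $O(\lambda)$ on $\mathcal B_{3R}$. For $\mathbb C^3$, letting the radius tend to infinity shows that it vanishes. This proves the lower bound and (1), the derivative estimates following from harmonicity.

For (2), note that $h_q$ is the Euclidean potential of the constant density $\mathfrak m(q)$ on $T_q\mathfrak D$. Sources at distance more than $c'\min(r,L)$ from $q$ contribute $O(\beta)$, and so does the difference between the two Green kernels. For $n=2$ nothing else remains.

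For $n=1$, write $\mathfrak D$ as a graph over $\{\xi\in T_q\mathfrak D:|\xi|\le c'L\}$, of height $O(|\xi|^2/L)$. At a point $p$ with nearest point $q$, the kernel is
$$\text{const}\cdot(|\xi|^2+\ell^2)^{-3/2}\big(1+O(\ell/L+|\xi|^2/L^2)\big).$$
The density is $\mathfrak m(q)$, plus a linear term of size $|\xi|/L$, plus $O(|\xi|^2/L^2)$. The linear term integrates to zero against the leading kernel, and the errors integrate to $O(1/L)$.

Moving $q$ by $O(\ell)$ changes $h_q(p)$ by $O(1/L)$. So $h-h_q=O(\beta)$ on $B(p,\ell/2)$, and (2) follows by harmonicity.

Since $Q(h_q)=0$, (3) follows from (2) where (2) applies. Elsewhere $\ell^{-1}\le C\beta$, and (3) follows from (1). ∎

## 4. Perturbation in the Euclidean region

We now remove the error outside a tube of radius $2\Lambda$, where $\Lambda$ is a large constant. We assume that $\nu\lambda=\nu^2/L$ is small in terms of $\Lambda$. Constants do not depend on $\Lambda$ until it is fixed in Proposition 5.2. Put
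$$\hat\ell=\ell+\Lambda,\quad\hat r=r+\Lambda,\quad\hat\beta=1/\hat r+\lambda,\qquad\sigma=\hat\beta/\hat\ell+\lambda^2,\quad\tau=\hat\beta/\hat\ell+\nu\lambda^2 .$$
As $\hat\ell\le\hat r$ and $\nu\lambda\le1/\Lambda$, we have
$$\hat\beta\le\hat\ell^{-1}+\lambda,\qquad\tau\le C\hat\beta/\Lambda,\qquad(\hat\ell^{-1}+\lambda)\tau\le C\sigma/\Lambda.\tag{4.1}$$
Let $\|F\|_\sigma=\sup_{p\in\mathcal B_{2R}}\|F\|_{p,\hat\ell/4}/\sigma(p)$, and define $\|\cdot\|_\tau$ likewise.

**Lemma 4.1.** *If $F$ is supported in $\overline{\mathcal B}_{2R}$, then $\|\nabla^2GF\|_\tau\le C\|F\|_\sigma$. The same holds with $\hat\beta$ replaced by $\lambda$ in both weights.*

*Proof.* Summing (3.1) over dyadic $s'$ gives $\mathrm{Av}_s(1/\hat\ell)\le C/s$. If $s\le\hat r(p)/2$, then $\hat r$ is comparable to $\hat r(p)$ on $B(p,s)$. Otherwise $B(p,s)\subset B(0,3s)$, and summing over dyadic shells around the vertex gives $\mathrm{Av}_s(1/\hat\ell\hat r)\le C/s^2$. In both cases
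$$\mathrm{Av}_s\,\sigma\le C\hat\beta(p)/s+\lambda^2 .$$
Insert this in (3.2), and use $\lambda^2\log(CR/\hat\ell)\le C\nu\lambda^2+\lambda/\hat\ell$. ∎

Let $\chi_R$ be a cutoff equal to 1 on $\mathcal B_R$ and supported in $\mathcal B_{2R}$. Let $\chi=\chi_R\,\chi_0(\ell/\Lambda)$, where $\chi_0$ vanishes on $[0,1]$ and equals 1 on $[2,\infty)$.

**Proposition 4.2.** *There is $\Psi=GF$ with $\|F\|_\sigma+\|\nabla^2\Psi\|_\tau\le C$ such that $\Phi^{(2)}=\Phi_0+\Phi_1+\Psi$ satisfies, on $\mathcal B_R$,*
$$\mathcal N(\mathcal H\Phi^{(2)})=(1-\chi)\,Q(h+\mathcal H\Psi).$$
*The function $\Psi$ obeys the same size bounds as $U_1$. On $\mathcal B_{R/2}\cap\{\ell\ge4\Lambda\}$ we have $|\nabla^{k+2}\Psi|\le C_k\tau\ell^{-k}$.*

*Proof.* Consider the map $F\mapsto\chi\,Q(h+\mathcal HGF)$. By Lemma 3.1(3), the image of 0 has $\sigma$-norm at most a constant $C_0$. By Lemma 3.1(1), Lemma 4.1 and (4.1), the map has Lipschitz constant $O(1/\Lambda)$ on the ball of radius $2C_0$. Its fixed point gives the equation.

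The size bounds follow from (3.2), or for $\mathbb C^3$ by integrating the Hessian bound. Where $\chi=1$, the function $\Psi$ solves a small perturbation of $\Delta\Psi=-Q(h)$, so Schauder theory gives the higher estimates. ∎

## 5. Barriers

The remaining error has size $\hat\beta/\ell$ in the tube, except at the vertex. We dominate it by the Laplacian of $\ell_0$. Write $\mathbf 1$ for the indicator function of $\{\ell\le2\Lambda\}$.

**Lemma 5.1.** *Given $C_1$, let $\Lambda$ be sufficiently large. There is a continuous function $\Upsilon$ on $\overline{\mathcal B}_R$, of class $C^2$ on $\{f\neq0\}$, with*
$$0<\Upsilon\le C\Lambda^{11/4}\hat\beta,\qquad\Upsilon\ge c\Lambda^{11/4}\hat\beta\ \text{ on }\{\ell\le\Lambda\},$$
*and with the following property. Suppose that at a point with $f\ne0$ we have $H\ge H_0/C_1$, and the $2\times2$ block of $H-H_0$ has norm at most $C_1(\hat\ell^{-1}+\lambda+\mathbf 1/\ell_0)$. Then $H_\pm=H\pm\mathcal H\Upsilon$ have $V_\pm>0$ and $W_+>0$. Whenever $W_\pm>0$,*
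$$\pm\big(\mathcal N(H_\pm)-\mathcal N(H)\big)<-C_1\hat\beta\,\big(\hat\ell^{-3}+\mathbf 1/\ell_0\big).$$
*In the periodic cases the lemma also holds with $\lambda$ in place of $\hat\beta$.*

*Proof.* Let $\gamma=\hat\beta\Lambda^3\varpi(\hat\ell)$, which is comparable to $\hat\beta$ on $\{\ell\le4\Lambda\}$. Put
$$b=G(\chi_R\gamma),\qquad \lg(s)=\log^2\big(2+\min(s,L)/\Lambda\big)+\log_+(s/L).$$
We claim that for $s\ge\Lambda/4$,
$$\mathrm{Av}_s\gamma\le C\Lambda^3\hat\beta(p)\,\varpi(s)\lg(s).$$
By (3.1), each dyadic value of $\hat\ell$ contributes at most $C\varpi(s)$ to $\mathrm{Av}_s\varpi(\hat\ell)$. This proves the claim, except for the term $1/\hat r$ when $s\ge\hat r(p)/2$. In that case $n=2$ and $\operatorname{Vol}(s)\varpi(s)\approx s$. Summing over dyadic shells around the vertex gives
$$\mathrm{Av}_s\big(\varpi(\hat\ell)/\hat r\big)\le C\varpi(s)\,s^{-1}\log^2(2+s/\Lambda).$$
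Finally, $s^{-1}\log^2(2+s/\Lambda)$ is at most $C\lg(s)/\hat r(p)$ for $s\le L$, and at most $C\lambda\lg(s)$ for $s\ge L$.

The smallness of $\nu^2/L$ gives $\lambda(\log^2L+\nu)\le1/\Lambda$. The claim, (3.2) and the lower bound on the Green kernel therefore yield
$$c\,\hat\ell^2\gamma\le b\le C\Lambda^2\hat\beta,\qquad|\nabla^2b|\le C\gamma\lg(\hat\ell).$$
We also have
$$(\hat\ell^{-1}+\lambda)\lg(\hat\ell)\le C/\Lambda,\qquad\gamma\lg^2(\hat\ell)\le C/\Lambda.\tag{5.1}$$

By mollification, choose a smooth $\zeta\ge\hat\beta\mathbf 1$ supported in $\{\ell\le4\Lambda\}$, with $|\nabla^j\zeta|\le C\hat\beta\Lambda^{-j}$ for $j\le2$. Define
$$\Upsilon=\Lambda^{3/4}\big(b-\Lambda^{1/2}\zeta\ell_0\big).$$
As $\ell_0\le\ell$, the subtracted term is at most $b/2$. This gives the bounds on $\Upsilon$.

On $\{0<\ell_0\le cL\}$ the function $\ell_0$ is smooth and depends only on $\eta$. By the bounded geometry of $\{f=0\}$, it satisfies $\partial\bar\partial\ell_0\ge-C/L$ and $\Delta\ell_0\ge1/(2\ell_0)$. Hence $\mathcal H\Upsilon=\Lambda^{3/4}\big(E+(0,P)\big)$, where
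$$E=\mathcal Hb+O(\Lambda^{-1/2}\gamma),\qquad P\ge0,\qquad\operatorname{tr}_{W_0}P\ge c\Lambda^{1/2}\hat\beta\mathbf 1/\ell_0.$$
Thus $\operatorname{tr}E\le-\gamma/2$ and $|E|\le C\gamma\lg(\hat\ell)$. By (5.1), $\Lambda^{3/4}|E|\le C\Lambda^{-1/4}$, which gives the positivity statements. Expanding the quadratic $\mathcal N$ and using (5.1) again,
$$\pm\big(\mathcal N(H\pm\Lambda^{3/4}E)-\mathcal N(H)\big)\le\Lambda^{3/4}\big(-\gamma/4+CC_1\hat\beta\mathbf 1/\ell_0\big).$$

For positive matrices $W'\ge W''$ of size at most 2, we have $\det W'-\det W''\ge c\operatorname{tr}(W'-W'')$, where $c$ depends only on a lower bound for $W'$. So including $P$ lowers the left side by at least $c(C_1)\Lambda^{5/4}\hat\beta\mathbf 1/\ell_0$. This proves the inequality for large $\Lambda$. ∎

**Proposition 5.2.** *For a suitable fixed $\Lambda$, there are functions $\Phi_\pm$ on $\mathcal B_R\cap\{f\neq0\}$ with the following properties.*

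- *The differences $\pm(\Phi_\pm-\Phi^{(2)})$ are at most $C\hat\beta$, and have a positive lower bound on bounded sets.*
- *$\Phi_-$ is $C^2$ with $V_->0$, and $\mathcal N>0$ wherever $W_->0$.*
- *$\Phi_+$ is locally the minimum of at most two $C^2$ functions with $V,W>0$ and $\mathcal N<0$.*

*Proof.* By Lemma 3.1 and Proposition 4.2, $\mathcal H\Phi^{(2)}$ satisfies the hypothesis of Lemma 5.1 with $C_1$ independent of $\Lambda$. On $\{r\ge\Lambda\}$ we have $|\mathcal N(\mathcal H\Phi^{(2)})|\le C\hat\beta\mathbf 1/\ell$.

On $\{r\le\Lambda\}$ the corresponding lower bound still holds. Indeed, there $\mathcal N$ is the determinant of a $2\times2$ matrix which is at least $-C\hat\beta$ and has norm at most $C/\ell$.

So we may take $\Phi_-=\Phi^{(2)}-\Upsilon$. The function $\Phi^{(2)}+\Upsilon$ has the properties required of $\Phi_+$ on $\{r\ge\Lambda\}$, which settles the case $n=1$.

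For $n=2$ we use the flat metric near the vertex. On $\{r\le\Lambda\}$ we have $\Upsilon\ge3c_0\Lambda^{7/4}$ for some $c_0>0$. Choose $N$, independent of $\Lambda$, such that $\Upsilon<c_0\Lambda^{7/4}$ on the sphere of radius $s=N\Lambda$. By (2.1), on $B(0,4s)$,
$$|\mathcal H(\Phi^{(2)}-\Phi_0-\Phi_{\rm flat})|\le C\big(s^{1/2}|\eta|^{-1}+|\eta|^{-4/3}\big).$$
Lemma 2.1 gives $\Phi^{(2)}=\Phi_0+\Phi_{\rm flat}+\Gamma+O(s^{3/2})$ on $B(0,s)$. Set
$$\Phi_{\rm in}=\Phi_0+\Phi_{\rm flat}+\Gamma-C's^{1/2}|\eta|+2c_0\Lambda^{7/4}.$$
For a large constant $C'$, (2.1) gives
$$\mathcal N(\mathcal H\Phi_{\rm in})=\operatorname{tr}_aV_{\rm flat}-C's^{1/2}/|\eta|<0.$$

Moreover $\Phi_{\rm in}-\Phi^{(2)}=2c_0\Lambda^{7/4}+O((N\Lambda)^{3/2})$. For large $\Lambda$, the function $\Phi_{\rm in}$ therefore lies below $\Phi^{(2)}+\Upsilon$ at $r=\Lambda$, and above it at $r=s$. Let $\Phi_+$ be $\Phi_{\rm in}$ for $r\le\Lambda$, the minimum of the two functions for $\Lambda\le r\le s$, and $\Phi^{(2)}+\Upsilon$ for $r\ge s$. ∎

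## 6. Perturbation into a Calabi-Yau metric

We now solve a Dirichlet problem on $X$. For $\mathbb C^3$, from here on $R$ denotes an arbitrary large number. In every case the $U$-parts of $\Phi^{(2)}$ and $\Phi_\pm$ are bounded by $\epsilon R^2$ on $\mathcal B_R$, with $\epsilon$ as small as we wish.

For such a potential $\Phi'$, with $U$-part $U'$, define
$$\Phi'^*(z,\eta)=\max_{|\mu|\le R/2}(x\cdot\mu-\Phi')=\tfrac14|\eta|^2+\max_{|\mu|\le R/2}I(\mu),\qquad I=\langle z,\mu\rangle-\tfrac12|\mu|^2-U'.$$
We use the strictly plurisubharmonic exhaustion function $\rho=\log(1+|z|^2)+\sqrt{1+|y|^2}$ on $X$.

**Lemma 6.1.** *For small $c_1$, then small $c_2$ and $\epsilon$, the following hold when $f(\eta)\ne0$.*

1. *If $\rho\le c_1R$, then every maximum point of $I$ has $|\mu|\le R/4$.*
2. *If $(\mu,\eta)\in\mathcal B_{c_2R}$ and $I(\mu)\ge\max I-\epsilon R^2$, then $\rho\le c_1R/2$.*

*Proof.* For (1), use $\langle z,\mu\rangle\le Cc_1R|\mu|$ and compare with $\mu=0$.

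For (2), put $s=c_2R$. Move $\mu$ by $s$ times the $i$-th basis vector if $i\ge1$, or by $-s(1,\dots,1)$ if $i=0$. This changes $\langle z,\mu\rangle$ by $s\log|z_i|-s'\log|f|$, for some $s'\in[0,s]$. Hence $s\log|z_i|\le Cs^2+3\epsilon R^2+s\log_+|f|$, and $\log|z_i|\le Cc_2R$. ∎

Choose $c_1$ so that $D=\{\rho<c_1R\}$ has smooth boundary.

**Proposition 6.2.** *There is an invariant Calabi-Yau metric on $D$ with the following properties. The map $\Pi$ induces a homeomorphism $\Pi^{-1}(\mathcal B_{c_2R})/T^n\to\mathcal B_{c_2R}$, with discriminant locus $\mathfrak D$. Over this region, $\Phi-\Phi^{(2)}$ is smooth on $\{\ell>2\Lambda\}$, and*
$$|\Phi-\Phi^{(2)}|\le C\hat\beta.\tag{6.1}$$

*Proof.* **Existence.** For $\Phi^{(2)}$, the function $I$ is jointly upper semicontinuous, with the convention $0\log0=0$. For fixed $\mu$ it is continuous in $(z,\eta)$, with values in $[-\infty,\infty)$. So $\Phi^{(2)*}$ is continuous on $\overline D$, including along $\{f=0\}$.

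Hence there is a smooth invariant potential $\varphi$ with $\Phi_+^*+\delta\le\varphi\le\Phi_-^*-\delta$ for some $\delta>0$. For large $K$, the potential $\varphi+K(\rho-c_1R)$ is a subsolution. Theorem A, applied with the background form $\frac i2\partial\bar\partial|\eta|^2$, gives a Calabi-Yau potential $\phi$ equal to $\varphi$ on $\partial D$. It is unique by the maximum principle, and so invariant.

**Comparison.** We claim that $\Phi_+^*\le\phi\le\Phi_-^*$ on $D\cap\{f\neq0\}$.

Suppose the first inequality fails. For small $\delta'>0$, the function
$$x\cdot\mu-\phi(z,\eta)-\Phi_+(\mu,\eta)+\delta'\log|f|$$
then has a positive maximum over $\overline D\times\{|\mu|\le R/2\}$. At the maximum, $f\ne0$ and $(z,\eta)\notin\partial D$. Also $|\mu|\le R/4$ by Lemma 6.1(1), and $\mu=\partial_x\phi$.

Thus the local Legendre transform $\Phi$ of $\phi$ makes $\Phi-\Phi_++\delta'\log|f|$ locally maximal. The same is true with $\Phi_+$ replaced by its active branch. Since $\log|f|$ is pluriharmonic, $V\le V_+$ and $W\ge W_+>0$. Hence $0=\mathcal N(H)\le\mathcal N(H_+)<0$, a contradiction.

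Suppose the second inequality fails. Then $\phi-\Phi_-^*+\delta'\log|f|$ has an interior maximum with $f\neq0$. There $\Phi_-^*$ is $C^2$, by Lemma 6.1(1) and $V_->0$. We get $0<i\partial\bar\partial\phi\le i\partial\bar\partial\Phi_-^*$. So $W_->0$ and $\det W_-\ge\det V_-$, contradicting Proposition 5.2.

**The Legendre transform.** For $(\mu,\eta)\in\mathcal B_{c_2R}$ with $f\ne0$, let $\Phi(\mu,\eta)$ be the maximum of $x\cdot\mu-\phi$ over the fibre of $\overline D$. The first inequality gives $\Phi\le\Phi_+$. The point $x=\partial_\mu\Phi_-(\mu,\eta)$ lies in $D$ by Lemma 6.1(2), so the second inequality gives $\Phi\ge\Phi_-$. This proves (6.1).

At a maximising point, for all $|\mu'|\le R/2$,
$$x\cdot\mu'-\Phi_+(\mu',\eta)\le\phi=x\cdot\mu-\Phi(\mu,\eta)\le x\cdot\mu-\Phi_-(\mu,\eta).$$
So $\rho\le c_1R/2$ by Lemma 6.1(2). The point is therefore interior, and has moment $\mu$. By density, $\Pi$ maps the compact set $\{\rho\le c_1R/2\}$ onto a set containing $\mathcal B_{c_2R}$.

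**The fibration.** Each fibre of $\eta$ is a union of $(\mathbb C^*)^n$-orbits. In logarithmic coordinates on an orbit, $D$ is convex and $\phi$ is strictly convex. So $\mu$ separates the $T^n$-orbits within it.

When $f(\eta)=0$, the $(\mathbb C^*)^n$-orbits are distinguished by which $z_i$ vanish. Here $\mu_j=n_j-n_0$, where $n_i=\partial\phi/\partial\log|z_i|$. If $z_i=0$ then $n_i=0$. Otherwise $n_i>0$, since $\phi$ is radial and strictly subharmonic on a disc in the variable $z_i$. Hence $n_i=m_i(\mu)$, and $z_i=0$ exactly when $m_i=0$.

So $\Pi$ separates all $T^n$-orbits, and it is proper over $\mathcal B_{c_2R}$. The stabiliser is nontrivial exactly over $\mathfrak D$.

Near a point where only $z_i$ vanishes, $\Phi+m\log|f|$ is the Legendre transform of $\phi$ in the variables $\log|z_j|$, $j\ne i$. It is therefore smooth. ∎

At the vertices, replacing $\nu$ by $\nu+C$ changes $\lambda$ by a bounded factor. So it suffices to prove Theorems 1.2 and 1.3 over $\mathcal B_{cR}$, for a small constant $c$ and large $\nu$.

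## 7. Structure near and away from the discriminant locus

This Section deduces (F) and (T) from (6.1).

Suppose $\ell(p)\ge\ell_*$, with $\ell_*$ a large constant. On $B(p,\ell/2)$, both $\Phi$ and $\Phi^{(2)}$ solve $\mathcal N=0$. After rescaling to the unit ball, their difference is $O(\beta/\ell^2)$. Theorem B and Proposition 4.2 give
$$|\nabla^k(\Phi-\Phi^{(2)})|\le C_k\beta\ell^{-k},\qquad|\nabla^k(H-H_0-h)|\le C_k\tau\ell^{-k}.\tag{7.1}$$
With Lemma 3.1, this proves (F) and the first half of (T).

Near $\mathfrak D$ we return to complex coordinates.

**Lemma 7.1. (Stability)** *Let $g_\circ$ be an invariant Calabi-Yau metric on $\{z_0\cdots z_n=f_\circ\}$ over $B(q,2s)$, where $f/f_\circ$ is a unit. Let its potential be $\Phi_\circ$, with $V_\circ\ge cV_0$. Suppose $|\Phi-\Phi_\circ-\Gamma|\le\delta$ for a gauge function $\Gamma$. If $\delta$ is small, then $\Pi^{-1}B(q,s)$ embeds equivariantly and holomorphically in this model, and $|\nabla^k(g-g_\circ)|\le C_k\delta$. The constants are uniform for $g_\circ$ in a smoothly compact family.*

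*Proof.* Absorb $f/f_\circ$ into $z_0$, and remove $\Gamma$ by a change of coordinates. The concave functions $x\cdot\mu-\Phi$ and $x\cdot\mu-\Phi_\circ$ of $\mu$ differ by at most $\delta$, and the second is uniformly concave. If either has a maximum over $B(q,3s/2)$, then the other has one within $C\sqrt\delta$.

So the part of the model over $B(q,3s/2)$ lies in $D$ and contains $\Pi^{-1}B(q,s)$. On it $|\phi-\phi_\circ|\le\delta$. These statements extend to $\{f=0\}$ by continuity. Now apply Theorem B to the complex Monge-Ampère equation in coordinate balls. ∎

Let $q\in\mathfrak D$ with $\beta(q)$ small. For $n=2$, let $\Phi_\circ$ be the potential of $g_q$.

For $n=1$, write the curve as $\xi_1=\psi(\xi_2)$ in unitary coordinates centred at $q$. Let $\Phi_\circ$ be the potential of $g_q$ in the coordinates $(\xi_1-\psi(\xi_2),\xi_2)$. This change preserves $d\xi_1\wedge d\xi_2$, and is $O(1/L)$ in $C^1$ on bounded sets.

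In both cases $\Phi^{(2)}-\Phi_\circ$ is bounded on $B(q,8s)$ and $C^2$ off $\mathfrak D$. Lemma 3.1(2) and Proposition 4.2 give
$$|\mathcal H(\Phi^{(2)}-\Phi_\circ)|\le C_s\beta(q)/\ell .$$
The function $1/\ell$ has bounded Newtonian potential on this ball. So Lemma 2.1, (6.1) and Lemma 7.1 give the second half of (T).

## 8. Taub-NUT type metrics on $\mathbb C^3$

*Proof of Theorem 1.1.* We let $R\to\infty$ in Proposition 6.2. By (F) and (T), the maps $\Pi$ are uniformly Lipschitz outside the preimage of a fixed ball.

Apply Lemma 6.1 to the solutions themselves, with a fixed large radius in place of $R$. It shows that $\Pi$ and $\Pi^{-1}$ take bounded sets to bounded sets, uniformly in $R$. Hence unit geodesic balls centred in a given compact set stay within a fixed compact subset of $\mathbb C^3$.

On a relatively compact unit ball with $\mathrm{Ric}\ge0$, a harmonic function satisfies $|\nabla u|\le C\sup|u|$ at the centre [CY]. Applied to the $z_i$, this bounds the metrics below by a multiple of the Euclidean metric on compact sets. The volume forms are fixed, so the metrics are locally uniformly equivalent to it.

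The potentials are locally bounded by (6.1). The Evans-Krylov and Schauder estimates now give a smoothly convergent subsequence.

The limit $g_{\mathbb C^3}$ is Calabi-Yau and satisfies (6.1) on all of $\mathbb R^4$. So the description of $\Pi$ in Proposition 6.2 and the estimates of Section 7 apply to it, with $\tau\le r^{-1}\ell^{-1}$. The potentials of two such limits differ by a function tending to zero at infinity. They agree by the maximum principle, so the limit does not depend on the subsequence.

The map $\Pi$ is proper and Lipschitz, so the metric is complete. Since $h_q\ge0$, (F) and (T) give $|d\Pi|\le1+o(1)$ at infinity. They also show that the fibres have bounded diameter.

Given $\epsilon>0$, choose $s$ with $H\le(1+\epsilon)H_0$ on $\{|\eta|\ge s\}$. By (F) and (T), every point lies within bounded distance of the preimage of this set. Within the set, path distances exceed Euclidean distances by at most $4s$. Therefore
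$$\big|\,d_g(z,z')-|\Pi z-\Pi z'|\,\big|\le\epsilon|\Pi z-\Pi z'|+C_\epsilon,$$
and the tangent cone at infinity is $\mathbb R^4$. ∎

## 9. The positive and negative vertices

Let $M^\pm=\Pi^{-1}(\mathcal B_{cR})$. It is relatively compact in $D$, so the metric is incomplete. The fibration structure, (F) and (T) have been proved. We turn to the remaining assertions.

### Exponential decay to a semiflat metric

Rescale the base so that $L=1$. On $\{t\ge1/2\}$, (F) shows that $h''=H-H_0$ is $O(\lambda)$ in every $C^k$. Applying $\mathcal H$ to the Calabi-Yau equation gives $\Delta h''+\mathcal HQ(h'')=0$. So a derivative $e$ of $H$ along $\mathbb T$ has zero average over $\mathbb T$, and solves
$$\Delta e+2\,\mathcal HQ(h'',e)=0.$$
This is a linear system whose coefficients are within $O(\lambda)$ of those of $\Delta$.

Suppose first that $\Delta e=0$ on $\mathbb T\times B(o,s)$. Each Fourier mode solves a Helmholtz equation $\Delta e_j=\kappa_j^2e_j$ on a ball in $\mathbb R^3$, with $\kappa_j\ge\kappa_a$. Its value at $o$ is $\kappa_js/\sinh(\kappa_js)$ times its mean over the boundary sphere. Summing over the modes, for a large fixed $s$ we get
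$$\sup_{\mathbb T\times\{o\}}|e|\le\tfrac12\exp(-\kappa s)\sup_{\mathbb T\times B(o,s)}|e|.$$
By Schauder estimates and compactness, the same inequality without the factor $\frac12$ holds for the perturbed system when $\lambda$ is small.

Iterating gives $|e|\le C\lambda\exp(-\kappa t)$. The same bound follows for $H-\bar H$ and its derivatives, where the bar denotes the average over $\mathbb T$.

The form $d\vartheta-\overline{d\vartheta}$ is linear in $\nabla(H-\bar H)$. The homotopy formula along $\mathbb T$ writes it as $d\vartheta'$, with $\vartheta'$ equally small. Let $\bar g$ be the Gibbons-Hawking metric of $\bar H$ and $\vartheta-\vartheta'$. Then $|g-\bar g|\le C\lambda\exp(-\kappa t)$.

The torus bundle is trivial over each $\mathbb T$-orbit missing $\mathfrak D$. For $n=2$ the orbit is a circle, and for $n=1$ one of $z_0,z_1$ has no zero over it. So the averaged curvature vanishes on these orbits, and $\bar g$ is flat on the $T^3$-fibres. This proves (S), and completes the proof of Theorem 1.3. ∎

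### Special Lagrangian fibration

At the positive vertex, the stabilisers over the three edges are the circles of classes $e_1$, $e_2$ and $e_1-e_2$. The orbit over the vertex is a point. This is the singular $T^2$-bundle of the Gross-Ruan picture.

A fibre of $(\mu_1,\mu_2,\operatorname{Im}\eta)$ is the preimage of a $\mathbb T$-orbit, so it is a 3-torus when the orbit misses $\mathfrak D$. At a smooth point its tangent space is spanned by $\partial_{\theta_1}$, $\partial_{\theta_2}$ and one further vector. We have $\iota_{\partial_{\theta_j}}\omega=-d\mu_j$ and $\Omega(\partial_{\theta_1},\partial_{\theta_2},\cdot)=d\eta$. Hence $\omega$ and $\operatorname{Im}\Omega$ vanish on the fibre.

### The metric near the positive vertex

Mark the objects constructed for $\mathbb C^3$ by the subscript $\infty$, using the same $\Lambda$. On $B(0,cL)$ put $\Xi=\Phi^{(2)}-\Phi^{(2)}_\infty$.

**Lemma 9.1.** *On $B(0,cL)$ we have $|\mathcal H\Xi|\le C\lambda$.*

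*Proof.* By the proof of Lemma 3.1, $h-h_\infty$ is harmonic and $O(\lambda)$ on $B(0,2cL)$. It remains to compare $\Psi=GF$ with $\Psi_\infty$.

Let $\chi_1$ be a cutoff equal to 1 on $B(0,2cL)$ and supported in $B(0,3cL)$. Put $F'=F-\chi_1F_\infty$. Since $F_\infty=O(1/\hat r\hat\ell)$, the kernel bounds give, over $B(0,cL)$ and in the scaled Hölder norms,
$$\nabla^2(\Psi-\Psi_\infty)=\nabla^2GF'+O(L^{-2}).$$

Let $\sigma',\tau'$ be the weights with $\hat\beta$ replaced by $\lambda$. Outside $B(0,cL)$ we have $\hat\beta\le C\lambda$, so $\|F'\|_{p,\hat\ell/4}\le C\sigma'$ there. Inside, subtract the two fixed point equations and use Lemma 4.1:
$$\|F'\|_{p,\hat\ell/4}\le C(\hat\ell^{-1}+\lambda)\big(\lambda+\tau'\|F'\|_{\sigma'}\big)\le C\sigma'\big(1+\Lambda^{-1}\|F'\|_{\sigma'}\big).$$
The constant is independent of $\Lambda$, which we may assume was chosen large enough to absorb the last term. Thus $\|F'\|_{\sigma'}\le C$, and $|\nabla^2(\Psi-\Psi_\infty)|\le C\tau'\le C\lambda$. ∎

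We compare $\Phi$ with $\Phi'=\Phi_\infty+\Xi$. By (6.1), the difference $\Phi-\Phi'$ is bounded on $B(0,cL)$ and is $O(\lambda)$ on the boundary.

We have $H_\infty\ge cH_0$, because $\Pi$ is Lipschitz. On $\{\ell\le\ell_*\}$ we have $|V_\infty|\le C/\ell_0$. This follows from (T) along the edges, and from (2.1) on the remaining compact set, where $g_{\mathbb C^3}$ is equivalent to the flat metric. Hence $|\mathcal N(\mathcal H\Phi')|\le C\lambda/\ell_0$ on $\{\ell\le\ell_*\}$.

On $\{\ell\ge\ell_*\}$, the potentials $\Phi_\infty$, $\Phi^{(2)}_\infty$ and $\Phi^{(2)}_\infty+\Xi$ all solve the quadratic equation $\mathcal N=0$. By (7.1),
$$\mathcal N(\mathcal H\Phi')=2Q\big(\mathcal H(\Phi_\infty-\Phi_\infty^{(2)}),\mathcal H\Xi\big)=O(\lambda\ell^{-3}).$$

Apply Lemma 5.1 to $\mathcal H\Phi'$, with $\lambda$ in place of $\hat\beta$ and a larger tube radius. We obtain $0<\Upsilon\le C\lambda$ such that $\Phi'\pm\Upsilon$ are strict barriers. As in Proposition 6.2, comparison of Hessians shows that
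$$\pm(\Phi-\Phi')-\Upsilon+\delta'\log|f|$$
has no interior maximum. Letting $\delta'\to0$ gives $|\Phi-\Phi'|\le C\lambda$.

By Lemmas 9.1 and 2.1, $\Xi$ is within $C_s\lambda$ of a gauge function on $B(0,2s)$. Lemma 7.1, with $g_\circ=g_{\mathbb C^3}$, now gives $|\nabla^k(g-g_{\mathbb C^3})|\le C_{k,s}\lambda$. This completes the proof of Theorem 1.2. ∎

## References

[CL] L. Caffarelli, Y. Y. Li, *An extension to a theorem of Jörgens, Calabi, and Pogorelov*, Comm. Pure Appl. Math. 56 (2003).

[CY] S.-Y. Cheng, S.-T. Yau, *Differential equations on Riemannian manifolds and their geometric applications*, Comm. Pure Appl. Math. 28 (1975).

[G] M. Gross, *Examples of special Lagrangian fibrations*, in Symplectic Geometry and Mirror Symmetry, World Scientific, 2001.

[GL] B. Guan, Q. Li, *Complex Monge-Ampère equations and totally real submanifolds*, Adv. Math. 225 (2010); arXiv:0910.1851.

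[GW] M. Gross, P. M. H. Wilson, *Large complex structure limits of K3 surfaces*, J. Differential Geom. 55 (2000).

[H] H.-J. Hein, *On gravitational instantons*, PhD thesis, Princeton, 2010.

[HSVZ] H.-J. Hein, S. Sun, J. Viaclovsky, R. Zhang, *Nilpotent structures and collapsing Ricci-flat metrics on K3 surfaces*, arXiv:1807.09367.

[Le] C. LeBrun, *Complete Ricci-flat Kähler metrics on $\mathbb C^n$ need not be flat*, Proc. Sympos. Pure Math. 52, Part 2 (1991).

[Li1] Y. Li, *SYZ geometry for Calabi-Yau 3-folds: Taub-NUT and Ooguri-Vafa type metrics*, arXiv:1902.08770.

[Li2] Y. Li, *Strominger-Yau-Zaslow conjecture for Calabi-Yau hypersurfaces in the Fermat family*, Acta Math. 229 (2022).

[Ma] T. Ma, *New Calabi-Yau metrics of Taub-NUT type on $\mathbb C^{N+1}$*, arXiv:2601.06756.

[PP] H. Pedersen, Y. S. Poon, *Hamiltonian constructions of Kähler-Einstein metrics and Kähler metrics of constant scalar curvature*, Comm. Math. Phys. 136 (1991).

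[Sa] O. Savin, *Small perturbation solutions for elliptic equations*, Comm. Partial Differential Equations 32 (2007), 557–578.

[SZ] S. Sun, R. Zhang, *Complex structure degenerations and collapsing of Calabi-Yau metrics*, arXiv:1906.03368.

[Sz] G. Székelyhidi, *Uniqueness of some Calabi-Yau metrics on $\mathbb C^n$*, arXiv:1906.11107.

[Z] I. Zharkov, *Limiting behavior of local Calabi-Yau metrics*, arXiv:math/0304116.
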